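\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\BP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\lkd}{\overline\kappa}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}
\title{A short proof of the Gurjar--Zhang theorem\\ on affine surfaces with self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem for smooth affine surfaces which have a proper self-map of degree at least two, and either non-negative log Kodaira dimension or infinite fundamental group.
\end{abstract}

\sect{\S 1. Introduction.}

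This note concerns a question of Gurjar and Zhang.

\head{Question.} Which smooth complex affine surfaces are finite covers of themselves, possibly ramified, of degree greater than one?

\medskip
The projective analogue was settled by Fujimoto \cite{Fu} and Nakayama \cite{Na}. In the affine case Gurjar and Zhang \cite{GZ} obtained the theorem and corollary below. Jia, Shibata, Xie and Zhang \cite{JSXZ} later simplified and supplemented the argument for non-negative log Kodaira dimension $\lkd$. Our purpose is to prove both statements in full by a shorter route.

\head{Theorem.} {\it Let $X$ be a smooth complex affine surface with a proper morphism $f:X\to X$ of degree $d>1$. Assume that $\lkd(X)\ge 0$ or that $\pi_1(X)$ is infinite. Then
$$X\cong(\Delta\times F)/G,$$
where $\Delta$ is a smooth affine curve and $G$ is a finite group acting freely. One can take $F=\C^*$ if $\lkd(X)\ge0$, and $F=\A^1$ otherwise.}

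\head{Corollary.} {\it Let $X$ be a smooth complex affine surface with a proper self-map of degree $>1$.
\begin{itemize}
\item[(1)] $\lkd(X)\le1$.
\item[(2)] For any $\A^1$-fibration $\varphi:X\to B$ the following hold.
\item[(2a)] If $\lkd(B)=-\infty$, then $\pi_1(X)$ is finite.
\item[(2b)] If $\lkd(B)=0$, then $B\cong\C^*$ and $X\cong\C^*\times\A^1$.
\item[(2c)] If $\lkd(B)=1$, then all fibers of $\varphi$ are reduced and irreducible, and $X$ is a free quotient of some $\Delta\times\A^1$ by a finite cyclic group.
\end{itemize}}

\noindent{\it Remark.}

(1) The main step is Proposition 3.1. If $f$ preserves each fiber of a fibration, then on the generic fiber it is a polynomial, and putting this polynomial in normal form singles out a coordinate $t$ up to finitely many choices. One norm and one trace show that $t$ trivializes the whole fibration, special fibers included. This replaces all three patching computations of \cite{GZ}. It treats $\A^1$ and $\C^*$ together, and it needs no prior information on reducible or multiple fibers.

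(2) Apart from textbook material, we quote three theorems, (A), (B) and (C) of \S 2. All three are also used in \cite{GZ}. We do not need the following further tools of that paper: the logarithmic Miyaoka--Yau inequality, the structure theorem for $\lkd=1$, Kawamata's theorem on quasi-Albanese maps, the Suzuki--Zaidenberg theorem, residual finiteness and Malcev's theorem. Nor do we need log abundance, which is among the tools of \cite{JSXZ}.

(3) The lemmas of \S 2 are well known and are proved for completeness. Compare \cite[\S 2]{JSXZ} for the first two; the third is an easy case of \cite{Su}, \cite{Z}. The \'etaleness of $f$ for $\lkd\ge0$ is due to Iitaka. From \cite{GZ} we keep the covering trick, the use of $b_1>0$ when $\lkd=0$, and the self-intersection argument over an elliptic curve. The idea behind Proposition 3.1 comes from non-archimedean dynamics, where a totally invariant point of type II is known to force potentially good reduction. This goes back to Rivera-Letelier; see \cite[\S 2]{Be}. No result of that theory is assumed here.

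\sect{\S 2. Preliminaries.}

The ground field is $\C$, and $\chi$ is the topological Euler characteristic. Finite covers are taken to be connected. The letter $F$ always stands for $\A^1$ or $\C^*$.

A {\it fibration} is a surjective morphism $\varphi:X\to B$ from a smooth surface to a smooth curve with irreducible general fiber. A non-constant morphism from $X$ to a curve $C$ factors through a fibration, for which $\C(B)$ is the algebraic closure of $\C(C)$ in $\C(X)$. We write $X_b$ for the scheme-theoretic fiber. Its {\it multiplicity} is the greatest common divisor of its coefficients, and it is {\it multiple} if this number exceeds $1$. If the general fiber is $F$ we speak of an {\it $F$-fibration}, and we put
$$B^\circ=\{b\in B: X_b\cong F\}.$$
This is a dense open subset of $B$.

Let $X$ be smooth, and let $V$ be a smooth projective completion with simple normal crossing boundary $D$. The space $P_m(X)=H^0(V,m(K_V+D))$ of logarithmic $m$-canonical forms depends only on $X$, and its growth defines $\lkd(X)$. A dominant morphism $X'\to X$ in equal dimensions induces an injection $P_m(X)\to P_m(X')$. Thus $\lkd(X')\ge\lkd(X)$, and equality holds for finite \'etale covers \cite[Ch.~11]{I}.

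The smooth curves with $\lkd=-\infty$ are $\BP^1$ and $\A^1$. Those with $\lkd=0$ are $\C^*$ and the elliptic curves, and their non-constant self-maps are finite and \'etale. All other smooth curves are called {\it hyperbolic}, and their non-constant self-maps are automorphisms of finite order.

A smooth affine surface has $b_3=b_4=0$. Its boundary in any smooth projective completion is the support of an effective ample divisor, and so is connected \cite[Ch.~II, \S 4]{Ha}.

Here are the three theorems that we quote.

\begin{itemize}
\item[(A)] (Fujita, Miyanishi, Sugie; \cite[Ch.~I, \S 3]{M}.) A smooth affine surface has $\lkd=-\infty$ if and only if it has an $\A^1$-fibration.
\item[(B)] (Kawamata \cite{K}.) If $X\to B$ is a fibration and $b$ is general, then $\lkd(X)\ge\lkd(X_b)+\lkd(B)$.
\item[(C)] (Fenchel's conjecture; \cite{BN}, \cite{Fo}, \cite{Ch}.) Let $b_1,\dots,b_r$ be distinct points of a smooth curve $B$, with $r\ge3$ if $B=\BP^1$, and let $m_i\ge2$ be integers. Some finite Galois cover $B'\to B$ has ramification index $m_i$ over each $b_i$ and is \'etale elsewhere.
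\end{itemize}

In the following lemmas $X$ is a smooth affine surface.

\head{Lemma 2.1.} {\it Let $X\to B$ be a fibration with $r$ multiple fibers, where $r\ge3$ if $B=\BP^1$. There is a finite cover $B'\to B$ such that the normalization $X'$ of $X\times_BB'$ is finite \'etale over $X$ and $X'\to B'$ has no multiple fiber.}

\pf Apply (C) to the multiple fibers $X_{b_i}$ and their multiplicities $m_i$. Near a point of $X_{b_i}$, a local parameter at $b_i$ is $u^{m_i}$ for a holomorphic function $u$. The fiber product is given there by $w^{m_i}=u^{m_i}$, with $w$ a parameter on $B'$. Its normalization consists of the unramified sheets $w=\zeta u$, $\zeta^{m_i}=1$. On them the coefficients of the fiber are divided by $m_i$.\eop

\head{Lemma 2.2.} {\it Let $X\to B$ be an $F$-fibration with $B^\circ=B$.
\begin{itemize}
\item[(1)] If $F=\A^1$, then $X$ is the complement of a section in a $\BP^1$-bundle over $B$. If moreover $B=\C^*$, then $X\cong\C^*\times\A^1$.
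\item[(2)] If $F=\C^*$, then $B$ is affine. If moreover $B=\C^*$, then $X$ has a finite \'etale cover isomorphic to $\C^*\times\C^*$.
\end{itemize}}

\pf Extend the fibration to a $\BP^1$-fibration $W\to B$ with $W$ smooth and projective over $B$. The closure of $X_b$ has coefficient one in its fiber, so the other components of that fiber can be blown down in succession. This does not affect $X$. Now $W$ is a $\BP^1$-bundle, and the divisor $H=W\setminus X$ meets every fiber in exactly one point if $F=\A^1$, and in exactly two if $F=\C^*$. Hence $H$ is \'etale over $B$, of degree $1$ or $2$.

In the second case, after an \'etale base change of degree at most $2$, $H$ is a union of two disjoint sections. The boundary of an affine surface is connected, so $B$ is not complete. Finally, $\A^1$-bundles and principal $\C^*$-bundles over $\C^*$ are trivial, because $H^1(\C^*,{\cal O})$ and ${\rm Pic}\,\C^*$ vanish.\eop

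\head{Lemma 2.3.} {\it If $X\to B$ is a $\C^*$-fibration and $\chi(X)=0$, then every fiber, taken with reduced structure, is $\C^*$.}

\pf Extend the fibration to a $\BP^1$-fibration on a smooth projective completion with boundary $D$. The fiber $\Phi$ over $b\in B$ is a tree of smooth rational curves. Suppose that $n\ge1$ of them meet $X$ and $k$ lie in $D$, and that $\Phi\cap D$ has $c$ connected components. As $D$ is connected, each of these meets the horizontal part of $D$, which has degree $2$ over the base. So $c\le2$, and
$$\chi(X_b)=\chi(\Phi)-\chi(\Phi\cap D)=(n+k+1)-(k+c)\ge n-1\ge0 .$$
Since $\chi(\C^*)=0$, we have $\sum_b\chi(X_b)=\chi(X)=0$. Thus each reduced fiber is an open subset of $\BP^1$ with $\chi=0$.\eop

\sect{\S 3. Proof of the Theorem.}

From now on $X$ is a smooth affine surface and $f:X\to X$ is proper of degree $d>1$. Then $f$ is finite and surjective. We may replace $f$ by an iterate whenever convenient. We first treat maps which preserve each fiber of a fibration, and then go through the values of $\lkd(X)$.

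\head{Proposition 3.1.} {\it Let $\varphi:X\to B$ be an $F$-fibration with $\varphi\circ f=\varphi$. Then $X\cong(\Delta\times F)/G$ over $B=\Delta/G$, where $\Delta$ is a smooth affine curve and the finite group $G$ acts diagonally and freely. On $F$ it acts faithfully, by maps $t\mapsto\zeta t^{\pm1}$ with $\zeta$ a root of unity.}

\medskip\noindent{\it Proof. Step 1: the coordinate.} Let $K=\C(B)$. Over $\overline K$ the generic fiber is the affine line or the punctured line. On it $f$ is a polynomial of degree $d$ in the first case, and a monomial of degree $\pm d$ in the second. Replacing $f$ by $f^2$, we may assume that the sign is $+$. After a scaling, and a translation in the first case, we obtain a coordinate $t$ such that
\begin{equation}\label{normal}
f^*t=P(t),\qquad P(T)=T^d+a_2T^{d-2}+\dots+a_d,
\end{equation}
with $P(T)=T^d$ if $F=\C^*$. Any other coordinate is $\alpha t+\beta$ if $F=\A^1$, and $\alpha t^{\pm1}$ if $F=\C^*$. Comparing the two top coefficients, we see that it satisfies (\ref{normal}) only if $\alpha^{d-1}=1$ and $\beta=0$.

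Choose a finite Galois extension $L/K$, with group $\Gamma$, over which $t$ and $P$ are defined and which contains a point $a$ with $P(a)=a$. Let $\Delta'$ be the normalization of $B$ in $L$, and let $Y$ be the normalization of $X$ in $M=\C(X)\otimes_KL=L(t)$. Then $Y$ is affine, $Y/\Gamma=X$, and the $\Gamma$-equivariant projection $\psi:Y\to\Delta'$ is surjective. The map $f$ lifts to a finite self-map of $Y$ over $\Delta'$, again written $f$, which commutes with $\Gamma$. So $\Gamma$ permutes the coordinates satisfying (\ref{normal}). In other words, it acts on $t$ by substitutions $t\mapsto\zeta t^{\pm1}$ with $\zeta^{d-1}=1$.

\medskip\noindent{\it Step 2: $t$ has order zero along every component $C$ of a fiber of $\psi$, and is non-constant on $C$.} Being finite and surjective, $f$ permutes the components of each fiber. Only finitely many fibers are reducible, so after iteration $f$ maps each component to itself. Iteration preserves the form (\ref{normal}) and the fixed point $a$.

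Let $v$ be the valuation of $M$ along $C$. Then $v\circ f^*$ is a multiple of $v$. Since $f^*$ fixes a local parameter of $\Delta'$ at $\psi(C)$, we get $v\circ f^*=v$. Moreover $C$ is the only curve which $f$ maps onto $C$. As $f$ is finite and $Y$ is normal, this means that $v$ is the only extension to $M$ of its restriction to $f^*M$. Hence the $d$ conjugates over $f^*M$ of an element $h\in M$ all have value $v(h)$, under any extension of $v$ to a normal closure. For the norm and trace of $M/f^*M$ this gives
$$v({\rm N}\,h)=d\,v(h),\qquad v({\rm Tr}\,h)\ge v(h).$$

The minimal polynomial of $t$ over $f^*M$ is $P(T)-f^*t$. So for every $c\in L$,
$${\rm N}(t-c)=\pm f^*(t-P(c)),\qquad {\rm Tr}(t-c)=-d\cdot c.$$
The trace gives $v(c)\ge v(t-c)$, and hence $v(t)\ge v(t-c)$. Together with the norm, we have
\begin{equation}\label{key}
v(t-P(c))=d\,v(t-c)\quad\mbox{and}\quad v(t-c)\le v(t)\qquad\mbox{for all }c\in L .
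\end{equation}
Taking $c=a$ gives $v(t-a)=0$, so $v(t)\ge0$. On the other hand $d\,v(t)=v(t-P(0))\le v(t)$, so $v(t)\le0$. Therefore $v(t)=0$. By (\ref{key}), $v(t-c)\le0$ for all $c\in\C$, so $t$ is non-constant on $C$.

\medskip\noindent{\it Step 3: the product.} By Step 2 and the normality of $Y$, the map $(\psi,t):Y\to\Delta'\times F$ is a morphism. It is an isomorphism on generic fibers and contracts no curve. By Zariski's main theorem it is an open immersion. Since $Y$ is affine, the complement of the image has pure codimension one. It misses the generic fiber, so it is a union of fibers. As $\psi$ is surjective, it is empty. Thus $Y=\Delta'\times F$, and $\Gamma$ acts diagonally.

Let $\Gamma_0$ be the kernel of the action on $F$, and put $\Delta=\Delta'/\Gamma_0$ and $G=\Gamma/\Gamma_0$. Then $X=(\Delta\times F)/G$, so $\Delta$ is affine. The group $G$ acts faithfully on both factors. Hence a non-trivial element has only finitely many fixed points, and $\Delta\times F\to X$ is \'etale outside a finite set. Since $X$ is smooth, purity of the branch locus shows that it is \'etale everywhere. So the action is free.\eop

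When $\lkd(X)\ge0$, the map $f$ is \'etale. Indeed, $f^*$ is an automorphism of each finite-dimensional space $P_m(X)$, so for some $m\ge1$ it has an eigenvector $\omega$. If $R$ is the ramification divisor, then $\dv\omega=f^*\dv\omega+mR$ on $X$. Hence $\dv\omega\ge\sum_{i<n}(f^i)^*R$ for all $n$. As $f$ is surjective, this forces $R=0$.

\head{3.2.} Suppose that $\lkd(X)\ge1$.

\medskip
Choose $m$ with $\dim P_m(X)\ge2$. By triangularizing $f^*$, we find an invariant plane $\langle\omega_0,\omega_1\rangle$ in $P_m(X)$. The non-constant rational function $h=\omega_1/\omega_0$ satisfies $h\circ f=\mu\circ h$ for some $\mu\in{\rm Aut}\,\BP^1$. Since $f$ is \'etale, the finite set $I\subset X$ of indeterminacy points of $h$ satisfies $f^{-1}(I)=I$. So $d\,|I|=|I|$, and $I$ is empty.

Let $\varphi:X\to B$ be the fibration through which $h$ factors. The map $f^*$ sends $\C(h)$ onto itself. Hence it sends $\C(B)$ into itself, and onto itself by comparing degrees over $\C(h)$. As $f$ is surjective, we get $\varphi\circ f=g\circ\varphi$ with $g\in{\rm Aut}\,B$.

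For every $b$, the map $X_b\to X_{g(b)}$ is finite \'etale of degree $d$. So the Euler characteristic $e$ of a general fiber satisfies $e=de$. That fiber is affine, so it is $\C^*$. A curve with $\C^*$ as a finite \'etale cover is again $\C^*$, so $g(B^\circ)\subset B^\circ$.

Suppose that $B^\circ$ is not hyperbolic. Apply Lemma 2.2(2) to the affine surface $\varphi^{-1}(B^\circ)$. It shows first that $B^\circ$ is affine, so that it contains a copy of $\C^*$, and then that $\C^*\times\C^*$ dominates $X$. This contradicts $\lkd(X)\ge1$.

So $B^\circ$ is hyperbolic and $g$ has finite order. Proposition 3.1, applied to an iterate of $f$, gives $X\cong(\Delta\times\C^*)/G$. In particular $\lkd(X)=\lkd(\Delta)\le1$.

\head{3.3.} Suppose that $\lkd(X)=0$.

\medskip
Since $f$ is \'etale, $\chi(X)=d\,\chi(X)$. So $1-b_1(X)+b_2(X)=0$, and $b_1(X)>0$.

We claim that $X$ has a fibration over a curve $B$ with $\lkd(B)\ge0$. Let $V$ be a completion with simple normal crossing boundary $D=\sum D_i$. Since $D$ supports an ample divisor and $\lkd(X)\neq2$, we have $p_g(V)=0$. So if $q(V)>0$, the Albanese map of $V$ has as image a curve of positive genus. If $q(V)=0$, consider the exact sequence
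$$0\to H^1(X,\Q)\to\bigoplus\Q D_i\to H^2(V,\Q).$$
It gives a non-zero homologically trivial divisor supported on $D$. As $q(V)=0$, a multiple of it is principal, and we obtain a non-constant morphism $X\to\C^*$. In both cases the associated fibration proves the claim.

Take $X'\to B'$ as in Lemma 2.1. Then $\lkd(X')=0$, $\chi(X')=0$ and $\lkd(B')\ge0$. The general fiber is affine, and by (A) it is not $\A^1$. By (B) it is therefore $\C^*$, and $\lkd(B')=0$. There are no multiple fibers, so all fibers are $\C^*$ by Lemma 2.3. By Lemma 2.2(2), $B'\cong\C^*$, and $X$ has a finite \'etale cover by $\C^*\times\C^*$. The Galois closure of this cover is a finite \'etale cover of a torus, so it is again $\C^*\times\C^*$. This is the Theorem with $\Delta=\C^*$.

\medskip
For $\lkd(X)=-\infty$ we begin with a special case.

\head{Proposition 3.4.} {\it Let $\varphi:X\to B$ be an $\A^1$-fibration with $\lkd(B)\ge0$. Then $X\cong(\Delta\times\A^1)/G$ over $B=\Delta/G$, where $\Delta$ is a smooth affine curve and $G$ is a finite cyclic group acting diagonally, and freely on $\Delta$.}

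\pf Every morphism $\A^1\to B$ is constant. Hence $\varphi\circ f=g\circ\varphi$ for a surjective morphism $g:B\to B$, which is necessarily finite \'etale. The surface $X\times_{B,g}B$ is smooth and irreducible, so the finite morphism from $X$ to it is flat and surjective. Therefore the maps $X_b\to X_{g(b)}$ are finite, flat and surjective, all of the same degree $e$. If $X_b\cong\A^1$, then $X_{g(b)}$ is smooth by flatness. It is also affine and an image of $\A^1$, so it is $\A^1$. Thus $g(B^\circ)\subset B^\circ$.

If $B^\circ$ is hyperbolic, then $g$ has finite order and Proposition 3.1 applies. The group $G$ consists of rotations of $\A^1$, so it is cyclic. It fixes $0\in\A^1$, so it acts freely on $\Delta$.

Otherwise $B^\circ=B$, and $B$ is $\C^*$ or elliptic. For $B=\C^*$ we conclude by Lemma 2.2(1). Suppose that $B$ is elliptic. By the same lemma $X=W\setminus S$ for a section $S$ of a ruled surface $W$, and $S^2>0$ because $X$ is affine. In local trivializations,
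$$f(b,t)=\big(g(b),\ c_0(b)t^e+c_1(b)t^{e-1}+\dots+c_e(b)\big),$$
where $c_0$ has no zeros. If $e\ge2$, all fibers of $X_b\to X_{g(b)}$ have the same barycenter $t=-c_1/(ec_0)$. Barycenters do not depend on the affine coordinate, so these points form a complete curve in the affine surface $X$, which is absurd. If $e=1$, then $f$ extends to a morphism $W\to W$ of degree $d$ with $f^*S=S$. Then $S^2=d\,S^2$, which is also absurd.\eop

\head{3.5.} Suppose that $\lkd(X)=-\infty$ and that $\pi_1(X)$ is infinite.

\medskip
By (A) there is an $\A^1$-fibration $\varphi:X\to B$. Let its multiple fibers lie over $b_1,\dots,b_r$, with multiplicities $m_i$. Over a dense open subset of $B$, the map $\varphi$ is a bundle with contractible fiber. Putting back a fiber component with coefficient $m$ kills the $m$-th power of a small loop around its image in $B$. Hence
\begin{equation}\label{pi}
\pi_1(X)=\pi_1(B\setminus\{b_1,\dots,b_r\})/\langle\!\langle\gamma_1^{m_1},\dots,\gamma_r^{m_r}\rangle\!\rangle,
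\end{equation}
where $\gamma_i$ is a small loop around $b_i$. This group is finite if $B=\BP^1$ and $r\le2$, so Lemma 2.1 applies and gives $X'\to B'$. By (\ref{pi}) for $X'$, we have $\pi_1(B')=\pi_1(X')$. This group is infinite, so $\lkd(B')\ge0$.

Let $n$ be the degree of $X'\to X$, and let $N$ be the intersection of all subgroups of index at most $n$ in $\pi_1(X)$. Since $\pi_1(X)$ is finitely generated, $N$ has finite index. Taking the preimage of a subgroup under an endomorphism does not increase its index, so $f_*N\subset N$. Thus $f$ lifts to a finite self-map of degree $d$ of the finite \'etale cover $X''\to X$ defined by $N$.

Since $N\subset\pi_1(X')=\pi_1(B')$, the surface $X''$ has an $\A^1$-fibration over a finite \'etale cover of $B'$. By Proposition 3.4, $X''$ has a finite \'etale cover of the form $\Delta_1\times\A^1$. Its Galois closure over $X$ is finite \'etale over $\Delta_1\times\A^1$, and so has the form $\Delta\times\A^1$. This finishes the proof of the Theorem.\eop

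\head{3.6.} We deduce the Corollary. Part (1) was shown in 3.2. In the situation of Proposition 3.4, $B$ is affine and all fibers are $\A^1$. This gives (2c), and with Lemma 2.2(1) it gives (2b).

For (2a), suppose that $\pi_1(X)$ is infinite. By 3.5, $X=(\Delta\times\A^1)/G$, where $\pi_1(\Delta)$ is infinite and so $\lkd(\Delta)\ge0$. Every affine line in $\Delta\times\A^1$ is then a fiber over $\Delta$. So $G$ acts on $\Delta$. It does so freely, because an automorphism of $\A^1$ of finite order has a fixed point. The general fibers of $\varphi$ lift to affine lines in $\Delta\times\A^1$, so $B\cong\Delta/G$. Hence $\lkd(B)\ge0$.\eop

\head{Remark 3.7.} Surfaces with $\lkd(X)=-\infty$ and finite fundamental group lie outside the Theorem, and we do not classify them. Proposition 3.1, however, makes no assumption on $\pi_1(X)$. If $\pi_1(X)$ is finite and an iterate of $f$ preserves each fiber of some $\A^1$-fibration, it gives $\Delta=\A^1$ and $G=1$. So in that case $X\cong\A^2$.

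\end{document}
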